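\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ACz}{\mathrm{AC}^0}
\newcommand{\AC}{\mathrm{AC}^1}
\newcommand{\SAC}{\mathrm{SAC}^1}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\Win}{\#\mathrm{Win}\text{-}\mathrm{FO}}
\newcommand{\GPR}{\mathrm{GPR}}
\newcommand{\GPRb}{\mathrm{GPR}_{\mathrm{bound}}}
\newcommand{\GPRs}{\mathrm{GPR}_{\mathrm{semi}}}
\newcommand{\tu}[1]{\bar{#1}}
\newcommand{\test}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}

\title{A Short Proof of the Model-Theoretic Characterizations\\
of Logarithmic-Depth Circuit Classes}
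\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durand, Haak and Vollmer showed that three variants of first-order logic with
guarded predicative recursion capture $\NC$, $\SAC$ and $\AC$, and that
counting winning strategies in their model-checking games captures $\#\NC$,
$\#\SAC$ and $\#\AC$. We derive all six equalities from two short
count-preserving translations. A circuit is evaluated by one recursive formula
that carries a clock, and the game graph of a formula is itself a circuit. The
proof uses neither a normal form for circuits nor the known characterizations
of constant depth.
\end{abstract}

\section{Introduction}

An arithmetic circuit over the natural numbers can be seen as a device for
counting. If the $\lor$- and $\land$-gates of a Boolean circuit are read as
sums and products, the output is the number of proof trees of the circuit. For
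logarithmic depth this gives the classes $\#\NC$, $\#\SAC$ and $\#\AC$.

Descriptive complexity asks for logics that match such classes. At constant
depth the Boolean answer is $\ACz=\FO$ \cite{BIS90,Imm99}, and Haak and Vollmer
\cite{HV16} obtained $\#\ACz$ by counting winning strategies in first-order
model-checking games. At logarithmic depth, Immerman described $\AC$ by
iterated quantifier blocks \cite{Imm99}, and Compton and Laflamme described
$\NC$ by a relational primitive recursion \cite{CL90}. Durand, Haak and Vollmer
\cite{DHV} then found a single operator, guarded predicative recursion (GPR),
whose variants capture all three Boolean classes and all three counting
classes. Barlag, Chudigiewitsch and Gaube \cite{BCG23} later adapted it to
circuits over integral domains and to polylogarithmic depth.

The proof in \cite{DHV} starts by rebuilding a uniform circuit family in three
stages, so that all tuples are gates, parity determines the type of a gate, and
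gate numbers are halved along wires. For the converse it connects circuits for
the first-order parts of a formula, with additional arguments for negation, for
several operators and for bounded fan-in. Both directions are then revisited
for counting.

The purpose of this note is to give a shorter proof, which rests on three
changes.
\begin{itemize}
\item The given circuit is left as it is. The formula keeps a clock next to the
current gate and divides it by $4$ in every call. One inequality shows that the
guard of the recursion is then satisfied.
\item In the converse direction the gates are the positions of the game, with
each ordinary quantifier spread over a binary tree. The same circuit and the
same depth estimate serve for all three logics, with any number of negations
and operators.
\item Both translations preserve counts, so the Boolean theorem follows by
asking whether the count is positive.
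\end{itemize}
The individual ingredients have precedents. The use of a depth counter in the
leading digits, and of one guarded quantifier for each type of gate, is from
\cite{DHV}. Reading a configuration graph as a circuit goes back to Ruzzo
\cite{Ruz81}. The sum-product rule for strategies appears in \cite{HV16,GT19}.
Lemma~\ref{lem:test} is the disambiguation of formulae known from the weighted
logics of Droste and Gastin \cite{DG07}.

Sect.~\ref{sec:prelim} fixes notation, and Sect.~\ref{sec:gpr} defines the
logics and proves the only lemma. The counting classes are treated in
Sect.~\ref{sec:count} and the decision classes in Sect.~\ref{sec:dec}.
Sect.~\ref{sec:concl} closes with a question. The definition of GPR printed in
the arXiv version of \cite{DHV} differs in a few places from the one used in
its proofs. We follow the proofs, and the appendix shows that this is
necessary.

\section{Preliminaries}\label{sec:prelim}

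A word $w\in\{0,1\}^n$ is represented by the structure $\A_w$ with universe
$\{0,\dots,n-1\}$, the predicates $\le$ and $\mathrm{BIT}$, and the set $S$ of
positions that carry a $1$. As is customary, $n\ge2$ throughout. A formula is
\emph{numerical} if it uses only $=$, $\le$ and $\mathrm{BIT}$. Tuples are read
as numbers in base $n$, most significant digit first. Order and addition on
tuples of a fixed length are definable by numerical first-order formulae
\cite{Imm99,Sch05}. This is the only outside result needed for the two
theorems.

A \emph{circuit} is a finite directed acyclic graph with one output gate. Each
gate is an $\land$-gate, an $\lor$-gate, or a childless input gate labelled
with an input bit or its negation. The constants $1$ and $0$ are childless
$\land$- and $\lor$-gates. The \emph{height} of a gate is the length of a
longest path starting there, and the \emph{depth} is the height of the output
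gate.

A family $(C_n)$ is \emph{FO-uniform} if the gates of $C_n$ are tuples of a
fixed length over $\{0,\dots,n-1\}$ and first-order formulae define $C_{|w|}$
in $\A_w$. These formulae give the set of gates, the labels of the input gates,
the sets $\mathrm{And}$, $\mathrm{Or}$ and $\mathrm{Out}$, and the relation
$E(\tu g,\tu g')$ saying that the gate $\tu g'$ is a child of the gate $\tu g$.
We may take them to be numerical: $C_n$ depends only on $n$, so every atom
$S(x)$ can be replaced by a false one.

A \emph{proof tree} is a subtree of the unfolded circuit that contains the
root, one child of each of its $\lor$-gates and all children of each of its
$\land$-gates, and whose input gates are all true. Let $\#g$ be the number of
proof trees rooted at $g$. Then $\#g$ is the truth value of $g$ at an input
gate, the sum over the children at an $\lor$-gate, and the product over the
children at an $\land$-gate.

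\begin{definition}
An $\AC$ family is an FO-uniform family of depth $O(\log n)$. It is an $\SAC$
family if its $\land$-gates have at most two children, and an $\NC$ family if
all its gates do. The classes $\AC$, $\SAC$, $\NC$ consist of the languages
accepted by such families. The classes $\#\AC$, $\#\SAC$, $\#\NC$ consist of
the functions that count their proof trees.
\end{definition}

In the \emph{model-checking game}, the verifier moves at $\lor$ and $\exists$,
the falsifier moves at $\land$ and $\forall$, and a negation exchanges their
roles. Pushing negations down to the atoms changes neither player's choices. We
therefore keep all formulae in negation normal form, and write $\psi^\neg$ for
the negation normal form of $\neg\psi$. A \emph{position} is a pair
$(\psi,\sigma)$ of an occurrence of a subformula and an assignment. The
verifier wins at a true literal and loses at a false one.

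A strategy is a subtree of the game tree, keeping one move at each of the
verifier's positions and all moves at the falsifier's. Let $\#\psi$ be the
number of winning strategies of the verifier from $\psi$, with $w$ and $\sigma$
understood. Then $\#\psi$ is the truth value at a literal, the sum over all
moves at a position of the verifier, and the product over all moves at a
position of the falsifier.

\section{GPR}\label{sec:gpr}

\begin{definition}[after \cite{DHV}]\label{def:gpr}
An $\FO(\GPR)$-sentence has the form
\[
\Phi=[P_1(\tu x_1,\tu y_1)\equiv\theta_1]\cdots
     [P_r(\tu x_r,\tu y_r)\equiv\theta_r]\;\varphi ,
\]
where $\varphi$ is a first-order sentence that may use $P_1,\dots,P_r$. The
\emph{body} $\theta_i$ has its free variables among $\tu x_i,\tu y_i$ and may
use $P_1,\dots,P_i$. Besides \emph{ordinary} quantifiers it may contain
\emph{guarded} quantifiers
\[
(Q\tu z.\;\tu z<\tu y_i/2\land\xi),\qquad
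Q\in\{\exists,\forall,\exists_{\mathrm b},\forall_{\mathrm b}\},
\]
with an optional numerical \emph{side condition} $\xi$. The quantifiers
$\exists$ and $\forall$ range over the tuples that satisfy the guard. The
\emph{bounded} quantifiers $\exists_{\mathrm b}$ and $\forall_{\mathrm b}$
range over the two greatest such tuples, or over all of them if there are
fewer. Every occurrence of $P_i$ in $\theta_i$ must
\begin{enumerate}
\item have the form $P_i(\tu x_i,\tu z)$ with $\tu z$ bound by a guarded
quantifier, and
\item lie in the scope of no ordinary quantifier.
\end{enumerate}
No quantifier in $\theta_i$ rebinds $\tu x_i$, $\tu y_i$ or a variable bound
further out.
\end{definition}

At a guarded quantifier the player picks a tuple from its range, and loses if
the range is empty. The literals $P_i(\tu u)$ and $\neg P_i(\tu u)$ are
\emph{calls}. From a call there is a single move, to $\theta_i$ or
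$\theta_i^\neg$ respectively, which gives $(\tu x_i,\tu y_i)$ the value of
$\tu u$. A call made from $\theta_i$ or $\theta_i^\neg$ lowers either the index
$i$ or the value of $\tu y_i$. So the recursion is well founded and all plays
are finite. We put $\#\Phi=\#\varphi$.

Call $\theta_i$ or $\theta_i^\neg$ \emph{active} if it can be reached from
$\varphi$ by a chain of calls. The sentence $\Phi$ belongs to $\FO(\GPRs)$ if
all universal guarded quantifiers in active bodies are bounded, and to
$\FO(\GPRb)$ if all guarded quantifiers in active bodies are bounded. For each
of the three variants $\mathcal G$, we also write $\FO(\mathcal G)$ for the
class of definable languages, and $\Win(\mathcal G)$ for the class of functions
$w\mapsto\#\Phi$.

\begin{example}\label{ex:big}
For $[P(y)\equiv(y=y\lor y=y)\land(\forall z.\,z<y/2)\,P(z)]\;\forall y\,P(y)$
we get $\#P(y)=2^{T(y)}$, where $T(y)=1+\sum_{z<y/2}T(z)$. Since
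$T(y)=\Omega(y^d)$ implies $T(y)=\Omega(y^{d+1})$, the number of winning
strategies has superpolynomially many digits.
\end{example}

The following lemma lets a formula test a first-order condition without
disturbing the count.

\begin{lemma}\label{lem:test}
For every first-order formula $\alpha$ there is a first-order formula
$\test\alpha$ such that $\#\test\alpha=1$ if $\alpha$ holds and
$\#\test\alpha=0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of binary connectives and quantifiers, which is
the same for $\alpha$ and $\alpha^\neg$. Literals are left unchanged, and
\begin{align*}
\test{\alpha\land\beta}&=\test\alpha\land\test\beta, &
\test{\forall x\,\alpha}&=\forall x\,\test\alpha,\\
\test{\alpha\lor\beta}&=\test\alpha\lor(\test{\alpha^\neg}\land\test\beta), &
\test{\exists x\,\alpha(x)}&=\exists x\,\bigl(\test{\alpha(x)}\land
 \forall u\,(x\le u\lor(x\not\le u\land\test{\alpha^\neg(u)}))\bigr).
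\end{align*}
The first line multiplies truth values. In the second line, each disjunction
has mutually exclusive disjuncts, and only the least witness $x$ contributes to
the existential quantifier.
\end{proof}

\section{Logical Characterizations of the Counting Classes}\label{sec:count}

\begin{theorem}[Durand, Haak and Vollmer]\label{thm:count}
\leavevmode
\begin{enumerate}
\item $\#\NC=\Win(\GPRb)$
\item $\#\SAC=\Win(\GPRs)$
\item $\#\AC=\Win(\GPR)$
\end{enumerate}
This holds whether or not unbounded guarded quantifiers may carry side
conditions.
\end{theorem}

\begin{proof}
\underline{From circuits to sentences.}
Let $(C_n)$ be an $\AC$ family whose gates are $k$-tuples, and let $c$ be an
integer such that $C_n$ has depth at most $c\log_2n$. Let $\mathrm{Lit}(\tu g)$
be a first-order formula saying that $\tu g$ is an input gate whose literal is
true. Write $\tu y=(\tu t,\tu g)$ and $\tu z=(\tu t',\tu g')$, where the
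\emph{clocks} $\tu t,\tu t'$ have length $2c+1$. As a number,
$\tu y=\tu t\,n^k+\tu g$. Put
\begin{align*}
\xi&:=\ \tu t'=\lfloor\tu t/4\rfloor\land E(\tu g,\tu g'),
\qquad\qquad \gamma:=\ \tu z<\tu y/2\land\xi,\\
\theta&:=\ \test{\mathrm{Lit}(\tu g)}
 \lor\bigl(\test{\mathrm{Or}(\tu g)}\land(\exists\tu z.\gamma)\,P(\tu z)\bigr)
 \lor\bigl(\test{\mathrm{And}(\tu g)}\land(\forall\tu z.\gamma)\,P(\tu z)\bigr),\\
\Phi&:=\ [P(\tu y)\equiv\theta]\ \exists\tu t\,\exists\tu g\,
 \bigl(\test{\tu t\text{ is maximal}\land\mathrm{Out}(\tu g)}
 \land P(\tu t,\tu g)\bigr).
\end{align*}
We show by induction on $d$ that
\begin{equation}\label{eq:inv}
\#P(\tu t,\tu g)=\#\tu g
\qquad\text{whenever $\tu g$ is a gate of height $d$ and }\tu t\ge4^d.
\end{equation}
If $\tu z$ satisfies $\xi$, then $\tu g$ has a child. Hence $\tu t\ge4$, and
\[
\tu z<(\tu t'+1)\,n^k\le(\tu t/4+\tu t/4)\,n^k\le\tu y/2 .
\]
So the solutions of $\gamma$ are exactly the pairs
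$(\lfloor\tu t/4\rfloor,\tu g')$ with $\tu g'$ a child of $\tu g$. The
induction hypothesis applies to each of them, because
$\lfloor\tu t/4\rfloor\ge4^{d-1}$. By Lemma~\ref{lem:test}, $\#\theta$ is
therefore the truth value of $\tu g$, the sum of the $\#\tu g'$, or their
product, according to the type of $\tu g$. This proves \eqref{eq:inv}. The
maximal clock value is $n^{2c+1}-1\ge4^{c\log_2n}$, so $\#\Phi$ is the number
of proof trees of $C_n$.

If the $\land$-gates have at most two children, then $\gamma$ has at most two
solutions whenever $\mathrm{And}(\tu g)$ holds. Replacing $\forall\tu z$ by
$\forall_{\mathrm b}\tu z$ then changes no count. The same goes for
$\lor$-gates and $\exists\tu z$. Thus an $\SAC$ family yields a sentence of
$\FO(\GPRs)$, and an $\NC$ family yields one of $\FO(\GPRb)$.\footnote{If
bounded fan-in is taken to mean at most $b$ children, use a conjunction or
disjunction of $b$ bounded quantifiers. The $j$th of them adds to $\xi$ that
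$\tu g'$ is the $j$th child of $\tu g$.}
A quantifier that stays unbounded can do without its side condition, since
\[
(\exists\tu z.\,\tu z<\tu y/2)\,\bigl(\test\xi\land P(\tu z)\bigr)
\quad\text{and}\quad
(\forall\tu z.\,\tu z<\tu y/2)\,
 \bigl(\test{\xi^\neg}\lor(\test\xi\land P(\tu z))\bigr)
\]
have the same counts as $(\exists\tu z.\gamma)P(\tu z)$ and
$(\forall\tu z.\gamma)P(\tu z)$.

\medskip\noindent
\underline{From sentences to circuits.}
Let $\Phi$ be as in Definition~\ref{def:gpr}. The gates of $C_n$ are the
triples $(\psi,\sigma,j)$, where $\psi$ is a node in the syntax tree of
$\varphi$ or of an active body, $\sigma$ assigns elements to all variables of
$\Phi$, and $1\le j<n$. Guards are not part of these trees; they only label
quantifiers. The output gate is $(\varphi,\sigma_0,1)$, with $\sigma_0$
constantly $0$. There are three kinds of gates.
\begin{itemize}
\item \emph{Literals other than calls.} For $S(x)$ or $\neg S(x)$, the gate is
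the input bit at position $\sigma(x)$ or its negation. For a numerical literal
it is the appropriate constant.
\item \emph{Connectives, guarded quantifiers and calls.} The gate is an
$\land$-gate if the falsifier moves at $\psi$, and an $\lor$-gate otherwise. It
has the child $(\psi',\sigma',1)$ for each move from $(\psi,\sigma)$ to
$(\psi',\sigma')$.
\item \emph{Ordinary quantifiers $\psi=Qx\,\chi$.} The gate is an $\land$-gate
if $Q=\forall$, and an $\lor$-gate otherwise. Its children are
$(\psi,\sigma,2j)$ and $(\psi,\sigma,2j+1)$, where $(\psi,\sigma,n+a)$ stands
for $(\chi,\sigma[x\mapsto a],1)$ when $0\le a<n$.
\end{itemize}
In the last case the numbers $1,\dots,2n-1$ form a binary tree of depth
$O(\log n)$ with leaves $n,\dots,2n-1$, one for each value of $x$.

\emph{Depth.} Give a gate level $i$ if $\psi$ lies in $\theta_i$ or
$\theta_i^\neg$, and level $r+1$ if it lies in $\varphi$. Levels never increase
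along an edge, so it suffices to bound the length of a walk within one level
$i$. Cut the walk after each call. Each piece descends a fixed syntax tree, and
takes more than one step at a node only if that node is an ordinary quantifier.
So the last piece has length $O(\log n)$. Every other piece ends at an
occurrence of $P_i$ in its own body. By condition~2 it meets no ordinary
quantifier, and so has length $O(1)$. Every piece except the first and the last
runs from the root of the body to such an occurrence. By condition~1 it passes
the guard of $\tu z$, so the next piece starts with $\tu y_i$ at less than half
its former value. As $\tu y_i<n^{O(1)}$, there are $O(\log n)$ pieces. Hence
all walks have length $O(\log n)$. In particular the graph is acyclic.

\emph{Count.} Proof trees and winning strategies obey the same sum-product
rule, and the binary trees only bracket sums and products. By induction on the
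height, the gate $(\psi,\sigma,1)$ has as many proof trees as the verifier has
winning strategies from $(\psi,\sigma)$. So $C_n$ has $\#\Phi$ proof trees.

\emph{Uniformity.} Code the finitely many nodes $\psi$ by $0/1$-tuples of a
fixed length. Then gates are tuples of a fixed length, and the unused tuples
can be made isolated $\lor$-gates. For each $\psi$, the rules above give type,
label and children in terms of equalities, addition, numerical literals and
guards. Being one of the two greatest solutions of a guard is a first-order
property. So numerical first-order formulae define $C_n$.

\emph{Fan-in.} A gate has more than two children only if $\psi$ is an unbounded
guarded quantifier. For $\FO(\GPRs)$ all such gates are $\lor$-gates, and for
$\FO(\GPRb)$ there are none. Thus $(C_n)$ is an $\AC$, $\SAC$ or $\NC$ family,
as required.
\end{proof}

\section{Logical Characterizations of the Decision Classes}\label{sec:dec}

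\begin{theorem}[Durand, Haak and Vollmer]\label{thm:dec}
\leavevmode
\begin{enumerate}
\item $\NC=\FO(\GPRb)$
\item $\SAC=\FO(\GPRs)$
\item $\AC=\FO(\GPR)$
\end{enumerate}
\end{theorem}

\begin{proof}
A sum of natural numbers is positive iff some term is, and a product is
positive iff all factors are. By induction, a circuit accepts $w$ iff it has a
proof tree, and $\A_w\models\Phi$ iff $\#\Phi>0$. So each class above consists
of the languages $\{w:f(w)>0\}$ with $f$ in the corresponding class of
Theorem~\ref{thm:count}.
\end{proof}

Translating a sentence into a circuit and back also gives the normal forms
of~\cite{DHV}.

\begin{corollary}
In all six classes it suffices to use a single GPR-operator, without parameters
$\tu x$ and without negated calls.
\end{corollary}

\begin{remark}\label{rem:semi}
For languages, $\GPRs$ can be varied in two ways. Both use the fact that
$\SAC=\mathrm{LOGCFL}$ \cite{Ven91} is closed under complement \cite{BCDRT89}.

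First, one may bound the existential guarded quantifiers instead of the
universal ones. Replacing $\varphi$ by $\varphi^\neg$ exchanges the two
variants, so this one defines exactly the complements of the $\SAC$ languages.

Second, suppose that each $\theta_i$ contains $P_i$ only positively and has
only bounded universal guarded quantifiers. Then $P_i$ may be negated freely in
later bodies and in $\varphi$. Indeed, by induction on $i$ the set
$\{(w,\tu a):\A_w\models P_i(\tu a)\}$ is in $\SAC$: use the construction
above, but at a call $\neg P_j(\tu u)$ with $j<i$ attach an $\SAC$ circuit for
the complement of the $j$th set. A path enters at most one attached circuit, so
the depth stays logarithmic. The same step applies to $\varphi$.
\end{remark}

\section{Conclusion}\label{sec:concl}

The six characterizations come from one correspondence between circuits and
games. It matches proof trees with winning strategies, and gates of unbounded
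fan-in with unbounded guarded quantifiers. The halving guard is used twice: a
clock satisfies it in one direction, and it bounds the depth in the other.

Our circuits can be wired in advance because side conditions are numerical. If
the side condition of a bounded quantifier could mention $S$, its two moves
would depend on the input. Which classes would $\GPRb$ and $\GPRs$ capture
then?

\appendix
\section{Appendix}

We compare our conventions with the wording of the arXiv version of \cite{DHV}.
Nothing here is used in the proofs above.

\paragraph{Guards.}
Both $\tu z\le\tu y/2$ and $\tu z<\tu y/2$ appear in the printed definition.
The proofs use the strict form, without which $P(\tu x,\tu 0)$ could call
itself. They also count strategies with the guard as a restriction on moves, as
we do. If a guarded quantifier were expanded into an ordinary one, a play could
ignore the guard and run forever.

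\paragraph{Side conditions.}
The printed definition has none. The proof in \cite{DHV} uses the edge formula
of the circuit as a side condition, and its converse direction wires the
selected tuples into the circuit, which presupposes that they do not depend on
the input. For unbounded quantifiers, Theorem~\ref{thm:count} covers the
printed form as well.

For bounded quantifiers, side conditions cannot be omitted. Without them a
recursive call has $\tu y/2-2\le\tu z<\tu y/2$, so after $j$ such calls the
argument lies in $[\tu y/2^j-4,\ \tu y/2^j]$. Hence $P_i(\tu x,\tu y)$ depends
on only $O(\log n)$ values of $P_i$. A constant-depth circuit of polynomial
size can try all assignments to these values and check each against $\theta_i$.
By induction on $i$, the language lies in non-uniform $\ACz$. That class does
not contain parity \cite{FSS84}, whereas $\NC$ does.

\paragraph{The semi-unbounded variant.}
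The printed definition bounds $\exists$ and leaves $\forall$ unbounded,
although the proof matches these quantifiers with the gates of $\SAC$ circuits.
For languages both versions give $\SAC$, by Remark~\ref{rem:semi}. For counting
the printed version fails. In an $\SAC$ circuit with $N$ gates, induction shows
that a gate of height $d$ has at most $N^{2^d-1}$ proof trees. So functions in
$\#\SAC$ have polynomially many digits, unlike the function in
Example~\ref{ex:big}. That example can also be written with $\neg\exists\neg$
in place of $\forall$. This is why the restriction must refer to the
quantifiers as they are played, after negations have been pushed down.

\paragraph{Short words.}
Over a one-element universe there is only one tuple of each length. A uniform
circuit then has one gate and at most one proof tree, while a sentence can have
two winning strategies. So the counting theorem needs $n\ge2$. For languages
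the case $n=1$ is harmless, since one gate computes any function of one bit and
a sentence can treat this length separately.

\end{document}
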